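# A short proof of scattering for the NLS with a repulsive inhomogeneous nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker proved that all $H^1(\mathbb R^2)$ solutions of $i\partial_tu+\Delta u=a(x)|u|^pu$ scatter, for every $p>0$ and a class of nonnegative repulsive coefficients $a$. His proof uses concentration-compactness and the large-data scattering theorem for constant $a$. We give a short direct proof that uses neither. It shows that at a suitable late time the solution is the sum of an outgoing wave and a wave of small mass, so that the small-data argument applies from that time on. The proof needs weaker hypotheses on $a$ and works in every dimension.

## 1. Introduction

We consider

$$
i\partial_tu+\Delta u=F(u):=a(x)|u|^pu,\qquad u(0)=u_0\in H^1(\mathbb R^d).\tag{1}
$$

A global solution *scatters* if there are $u_\pm\in H^1$ such that $\|u(t)-e^{it\Delta}u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.

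### Known results

For $a\equiv1$, $dp>4$ and $(d-2)p<4$, scattering was proved by Ginibre and Velo [9] when $d\ge3$, and by Nakanishi [12, 13] when $d=1,2$. Nakanishi combined a new Morawetz estimate with induction on energy. Later, shorter proofs [5, 14] use interaction Morawetz estimates, which rely on translation invariance.

For variable $a$ in the plane, the best result we know is the following.

**Theorem A** (Baker [1, Theorem 1.1]). *Let $d=2$, $p>0$, $a\geq0$ and $x\cdot\nabla a\le0$. Assume that $a,\nabla a\in L^\infty$ if $p>2$, and that $a,\nabla a\in L^1\cap L^\infty$ if $p\le2$. Assume also that $\tilde a(\omega)=\lim_{s\to\infty}a(s\omega)$ is continuous on $\mathbb S^1$. Then for every $u_0\in H^1$, (1) has a unique global solution, and it scatters.*

Baker and Murphy [2] proved a one-dimensional analogue. To our knowledge, [1] contains the only previous proof of Theorem A. That proof develops a stability theory and a profile decomposition, and constructs nonlinear profiles far from the origin. For $p>2$ this requires Nakanishi's scattering theorem and a family of angular cutoffs. It then extracts a minimal non-scattering solution and rules it out with a Morawetz estimate. In [2] it is remarked that some form of induction on energy seems to be necessary for $H^1$ data.

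### What is new

We prove the following without induction on energy, compactness arguments, stability theory, interaction Morawetz estimates, or any earlier scattering theorem.

**Theorem 1.** *Let $d\ge1$, $p>0$ and $(d-2)p<4$. Let $a\ge0$ satisfy $x\cdot\nabla a\le0$ almost everywhere, and suppose that*

$$
a,\nabla a\in L^\rho\cap L^\infty(\mathbb R^d)\quad\text{for some }\rho\in[1,\infty]\text{ with }\quad\frac{dp}2+\frac d\rho>2.
$$

*Then for every $u_0\in H^1$, (1) has a unique solution $u\in C(\mathbb R;H^1)$, and it scatters.*

Theorem A follows by taking $d=2$, with $\rho=\infty$ if $p>2$ and $\rho=1$ if $p\le2$. The continuity of $\tilde a$ is not needed. We allow general $d$ because it changes only the values of the exponents.

The proof is built on the operator

$$
J(t)=x+2it\nabla .
$$

1. Nakanishi's Morawetz estimate gives late times $T$ at which $T^{-1}J(T)u(T)$ is small in $L^2(|x|\le 2RT)$.
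2. The free flow conserves $\|J(t)v(t)\|_2$. Hence the free evolution of the inner part of $u(T)$ is small in $L^r$, for a suitable $r>2$, at *all* later times. So is that of the outer part, which has small mass when $R$ is large.
3. The small-data argument, started at time $T$, gives scattering.

The new point is Step 2, which replaces the whole concentration-compactness argument.

The individual ingredients are known. The estimate in Step 1 is due to Nakanishi [12, 13] and was adapted to repulsive $a$ in [2]. The use of $J$ goes back to Ginibre and Velo [8]. The exterior mass bound is standard; see for example [10, §2.1]. Step 3 follows Cazenave and Weissler [4]. All three steps are proved in full below.

The strategy of seeking one late time from which the free evolution is small is that of Tao [15] and Dodson and Murphy [6], and has a linear ancestor in the work of Enss [7]. In [6, 15] one estimates the Duhamel integral over the distant past using the integrability of $t^{-d/2}$ at infinity, which fails for $d\le2$. Step 2 needs no such estimate.

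## 2. Standard facts

We write $\|\cdot\|_m$ for the norm of $L^m(\mathbb R^d)$, and $m'$ for the dual exponent. Constants may depend on $d,p,\rho,a$ and $\|u_0\|_{H^1}$, but never on time intervals or on the parameters $R,T,\delta$ below.

**Exponents.** The condition $a,\nabla a\in L^\rho\cap L^\infty$ persists when $\rho$ increases, and $dp/2<p+2$. We may therefore assume that $\rho>1$ and $2<\frac{dp}2+\frac d\rho<p+2$. Define $r,\sigma,q,k$ by

$$
\frac1\rho+\frac{p+2}r=1,\qquad \sigma=\frac d2-\frac dr,\qquad q=\frac2\sigma,\qquad k=\frac p{1-\sigma}.
$$

Then $2<r<\infty$ and $(p+2)\sigma=\frac{dp}2+\frac d\rho$, so $\frac2{p+2}<\sigma<1$. Consequently

$$
2<q<p+2<k<\infty,\qquad \frac1{q'}=\frac pk+\frac1q .\tag{2}
$$

For Theorem A one may take $(r,k)=(p+2,\frac{p(p+2)}2)$ if $p>2$, and $(r,k)=(\frac{4p+8}p,2p+4)$ if $p\le 2$, as in [1].

Since $|\nabla F(v)|\lesssim a|v|^p|\nabla v|+|\nabla a||v|^{p+1}$, Hölder's inequality gives

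$$
\|F(v)\|_{r'}\lesssim\|v\|_r^{p+1},\qquad \|F(v)\|_{W^{1,r'}}\lesssim\|v\|_r^p\|v\|_{W^{1,r}}.\tag{3}
$$

**Linear estimates** (see [3, Chapters 1–2]). The Gagliardo–Nirenberg and dispersive inequalities are

$$
\|f\|_r\lesssim\|f\|_2^{1-\sigma}\|\nabla f\|_2^\sigma,\tag{4}
$$

$$
\|e^{it\Delta}f\|_r\lesssim|t|^{-\sigma}\|f\|_{r'}.\tag{5}
$$

The pair $(q,r)$ is admissible. Thus, if $(i\partial_t+\Delta)v=G$ on an interval $I\ni t_0$, Strichartz's estimate gives

$$
\sup_{t\in I}\|v(t)\|_2+\|v\|_{L^q(I;L^r)}\lesssim\|v(t_0)\|_2+\|G\|_{L^{q'}(I;L^{r'})}.\tag{6}
$$

We also use the Hardy–Littlewood–Sobolev inequality: convolution with $|t|^{-\sigma}$ is bounded from $L^\ell(\mathbb R)$ to $L^k(\mathbb R)$ when $1<\ell<k<\infty$ and $\frac1\ell-\frac1k=1-\sigma$.

**Global existence.** We use the classical subcritical $H^1$ theory ([11], [3, Chapter 4]). Equation (1) has a unique maximal solution, continuous in time with values in $H^1$. It belongs to $L^q_{\rm loc}W^{1,r}$, continues as long as its $H^1$ norm stays bounded, and conserves

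$$
\int|u|^2\,dx\qquad\text{and}\qquad\int\Big(\tfrac12|\nabla u|^2+\tfrac1{p+2}a|u|^{p+2}\Big)dx .
$$

Since $a\ge0$, the solution is global and $\sup_t\|u(t)\|_{H^1}\lesssim1$. Since $\bar u(-t)$ also solves the equation, it remains only to prove scattering as $t\to+\infty$.

**Mass and momentum identities.** Let $\partial_0=\partial_t$. Greek indices run over $0,\dots,d$ and are summed when repeated, while $j$ runs over $1,\dots,d$. The operators $\nabla$ and $\Delta$ act in $x$ only. Put

$$
\xi=(\xi_0,\dots,\xi_d)=(u,-2i\nabla u),\qquad S_{\mu\nu}=\operatorname{Re}(\bar\xi_\mu\xi_\nu).
$$

Thus $S_{00}=|u|^2$ and $S_{0j}=2\operatorname{Im}(\bar u\,\partial_ju)$. The usual local identities read

$$
\partial_\nu S_{0\nu}=0,\tag{7}
$$

$$
\partial_\nu S_{j\nu}=\partial_j\Big(\Delta|u|^2-\tfrac{2p}{p+2}\,a|u|^{p+2}\Big)-\tfrac4{p+2}\,|u|^{p+2}\partial_ja .\tag{8}
$$

They may be tested on $[t_1,t_2]\times\mathbb R^d$ against any smooth function that is bounded together with its derivatives.

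Here is the justification at our regularity. For smooth $v$ with $(i\partial_t+\Delta)v=G$, differentiation shows that the corresponding left sides equal

$$
2\operatorname{Im}(\bar vG)\qquad\text{and}\qquad\partial_j\big(\Delta|v|^2-2\operatorname{Re}(\bar vG)\big)+4\operatorname{Re}(\bar G\,\partial_jv).
$$

Apply the tested form of these identities to spatial mollifications of $u$. One can pass to the limit because $u\in C_tH^1\cap L^q_{\rm loc}W^{1,r}$ and $F(u)\in C_tL^{r'}$. Then (7) and (8) follow from $\bar uF(u)=a|u|^{p+2}$ and $(p+2)\operatorname{Re}(\overline{F(u)}\,\partial_ju)=a\,\partial_j|u|^{p+2}$.

## 3. Proof of Theorem 1

### Step 1. The Morawetz estimate

**Lemma 2.** *For every $R\ge1$,*

$$
\liminf_{t\to\infty}\ \frac1t\,\|J(t)u(t)\|_{L^2(|x|\le2Rt)}=0 .
$$

*Proof.* For $t\ge1$ let $z=(t,x)$ and $\lambda=|z|=\sqrt{t^2+|x|^2}$. Set

$$
M(t)=\int\partial_\mu\lambda\;S_{\mu0}\,dx=\int\frac{t|u|^2+2x\cdot\operatorname{Im}(\bar u\nabla u)}{\lambda}\,dx .
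$$

Then $|M(t)|\lesssim\|u(t)\|_{H^1}^2\lesssim1$. Testing (7) and (8) against the functions $\partial_\mu\lambda$ gives

$$
M'(t)=\int\Big(\partial_\mu\partial_\nu\lambda\;S_{\mu\nu}-|u|^2\Delta^2\lambda+\frac{2p\,a\,\Delta\lambda-4\nabla\lambda\cdot\nabla a}{p+2}\,|u|^{p+2}\Big)dx .
$$

The last term is nonnegative, because

$$
a\ge0,\qquad\Delta\lambda=\frac d\lambda-\frac{|x|^2}{\lambda^3}\ge0,\qquad\nabla\lambda\cdot\nabla a=\frac{x\cdot\nabla a}\lambda\le0 .
$$

In the middle term, $\Delta^2\lambda$ is smooth away from $z=0$ and homogeneous of degree $-3$ in $z$, so $|\Delta^2\lambda|\lesssim t^{-3}$.

In the first term, $\partial_\mu\partial_\nu\lambda=\lambda^{-3}(|z|^2\delta_{\mu\nu}-z_\mu z_\nu)$. By Lagrange's identity,

$$
\begin{aligned}
\lambda^3\,\partial_\mu\partial_\nu\lambda\;S_{\mu\nu}
&=|z|^2|\xi|^2-|z\cdot\xi|^2=\sum_{\mu<\nu}|z_\mu\xi_\nu-z_\nu\xi_\mu|^2\\
&\ge\sum_{j=1}^d|t\xi_j-x_j\xi_0|^2=|J(t)u|^2 .
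\end{aligned}
$$

Therefore $\int\lambda^{-3}|J(t)u|^2\,dx\le M'(t)+Ct^{-3}$. Integrate in time, and use that $M$ is bounded and that $\lambda\le3Rt$ when $|x|\le2Rt$. This gives

$$
\int_1^\infty\Big(\frac1t\,\|J(t)u(t)\|_{L^2(|x|\le2Rt)}\Big)^2\,\frac{dt}t\lesssim R^3 .
$$

Since $\int_1^\infty dt/t=\infty$, the lemma follows. ∎

### Step 2. A time from which the free evolution stays small

**Lemma 3.**

$$
\liminf_{T\to\infty}\ \sup_{t\ge T}\ \|e^{i(t-T)\Delta}u(T)\|_r=0 .
$$

*Proof.* Fix a smooth $\chi:\mathbb R^d\to[0,1]$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For $R,T\ge1$ put

$$
\phi(x)=\chi\Big(\frac x{RT}\Big),\qquad f=\phi\,u(T),\qquad g=(1-\phi)\,u(T).
$$

Since $|\nabla\phi|\lesssim(RT)^{-1}$, we have $\|f\|_{H^1}+\|g\|_{H^1}\lesssim1$.

*The outer part.* Test (7) against $(1-\phi)^2$ on $[0,T]\times\mathbb R^d$:

$$
\begin{aligned}
\|g\|_2^2&=\int(1-\phi)^2|u_0|^2\,dx+2\int_0^T\!\!\int\nabla\big[(1-\phi)^2\big]\cdot\operatorname{Im}(\bar u\nabla u)\,dx\,dt\\
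&\le\int_{|x|\ge R}|u_0|^2\,dx+\frac CR=:\varepsilon(R)^2 .
\end{aligned}
$$

Here $\varepsilon(R)$ is independent of $T$ and tends to $0$ as $R\to\infty$. The free flow preserves $\|g\|_2$ and $\|\nabla g\|_2$, so (4) gives

$$
\sup_{t\ge T}\|e^{i(t-T)\Delta}g\|_r\lesssim\varepsilon(R)^{1-\sigma}.\tag{9}
$$

*The inner part.* Let $v(t)=e^{i(t-T)\Delta}f$. We use the identities

$$
J(t)=e^{it\Delta}\,x\,e^{-it\Delta}=2it\,e^{i|x|^2/(4t)}\,\nabla\,e^{-i|x|^2/(4t)},
$$

which follow from the Fourier transform and the product rule, respectively. Since $f\in H^1$ has compact support, $J(T)f\in L^2$. The first identity gives $J(t)v(t)=e^{i(t-T)\Delta}J(T)f$. By the second, for every $t\ge T$,

$$
\big\|\nabla\big(e^{-i|x|^2/(4t)}v(t)\big)\big\|_2=\frac{\|J(t)v(t)\|_2}{2t}\le\frac{\|J(T)f\|_2}{2T}.
$$

Moreover,

$$
J(T)f=\phi\,J(T)u(T)+2iT\,u(T)\nabla\phi,
$$

and the last term is $O(1)$ in $L^2$. Applying (4) to $e^{-i|x|^2/(4t)}v(t)$, which has the same modulus as $v(t)$, we obtain

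$$
\sup_{t\ge T}\|e^{i(t-T)\Delta}f\|_r\lesssim\Big(\frac{\|J(T)u(T)\|_{L^2(|x|\le2RT)}+1}{T}\Big)^{\sigma}.\tag{10}
$$

Add (9) and (10), and apply Lemma 2 with $R$ fixed. The lower limit in the statement is then at most $C\varepsilon(R)^{1-\sigma}$. Now let $R\to\infty$. ∎

### Step 3. The small-data argument

Let $\delta>0$ be small. By (6), the norm of $e^{i(t-T)\Delta}u(T)$ in $L^q([T,\infty);L^r)$ is bounded uniformly in $T$. By Lemma 3, its norm in $L^\infty([T,\infty);L^r)$ can be made arbitrarily small. Since $q<k<\infty$, interpolation lets us fix $T$ such that

$$
\|e^{i(t-T)\Delta}u(T)\|_{L^k([T,\infty);L^r)}\le\delta .
$$

For $t\ge T$, Duhamel's formula, (5) and (3) give

$$
\|u(t)\|_r\le\|e^{i(t-T)\Delta}u(T)\|_r+C\int_T^t(t-s)^{-\sigma}\|u(s)\|_r^{p+1}\,ds .
$$

Let $y(\tau)=\|u\|_{L^k([T,\tau];L^r)}$. This function is finite and continuous on $[T,\infty)$, and $y(T)=0$. The exponent $\ell=k/(p+1)$ satisfies $1<\ell<k$ by (2), and $\frac1\ell-\frac1k=\frac pk=1-\sigma$. The Hardy–Littlewood–Sobolev inequality therefore yields

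$$
y(\tau)\le\delta+Cy(\tau)^{p+1}.
$$

If $C(2\delta)^{p+1}<\delta$, then $y$ cannot take the value $2\delta$. Hence $y(\tau)<2\delta$ for all $\tau\ge T$.

On $I=[T,\tau]$, (3) and Hölder's inequality in time with the exponents (2) now give

$$
\|F(u)\|_{L^{q'}(I;W^{1,r'})}\lesssim\delta^p\,\|u\|_{L^q(I;W^{1,r})}<\infty .
$$

Applying (6) to $u$ and $\nabla u$ gives

$$
\|u\|_{L^q(I;W^{1,r})}\lesssim1+\|F(u)\|_{L^{q'}(I;W^{1,r'})}.
$$

For small $\delta$, these two inequalities bound both norms independently of $\tau$. Thus $F(u)\in L^{q'}([T,\infty);W^{1,r'})$. By Duhamel's formula and (6),

$$
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1}\lesssim\|F(u)\|_{L^{q'}([t_1,t_2];W^{1,r'})}\longrightarrow0\qquad(t_2>t_1\to\infty).
$$

So $e^{-it\Delta}u(t)$ converges in $H^1$ to some $u_+$. Since $e^{it\Delta}$ is unitary on $H^1$, we have $\|u(t)-e^{it\Delta}u_+\|_{H^1}\to0$. This proves Theorem 1, and with it Theorem A. ∎

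## 4. Remarks

1. In the plane, Theorem 1 is strictly stronger than Theorem A for every $p$. For $p>2$ it covers $a(x)=e^{-x_2^2}$, whose radial limit is discontinuous. For $p\le2$ it covers $a(x)=(1+|x|^2)^{-b/2}$ for all $b>2-p$, whereas Theorem A requires $b>2$.

2. For $d=1$, Theorem 1 contains the main theorem of [2] and removes its hypothesis that $\nabla a(x)\to0$ at infinity. For $a\equiv1$ it gives the scattering statements of [9, 12] quoted in the introduction.

3. The time $T$ depends on the tail of $u_0$ through $\varepsilon(R)$. The proof therefore does not bound global spacetime norms in terms of mass and energy alone. The argument of [1] gives such a bound under its stronger hypotheses, but that bound is not part of Theorem A.
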